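\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\def\g{{\gamma}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbf R}
\newcommand{\cH}{\mathcal H}
\newcommand{\rg}{\mathrm g}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}

\begin{document}

\title{On the existence of Poisson structures\\ for the Chaplygin ball on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all ratios of radii and all inertia tensors for which the Chaplygin ball rolling on a sphere is conformally Hamiltonian with respect to a smooth Poisson structure of rank four. For the integrable Borisov--Mamaev--Fedorov system with non-scalar inertia this happens exactly when the three numbers $I_j+I_l-I_i-mb^2$ are all positive or all negative. In that case an explicit algebraic diffeomorphism reduces the bracket to the canonical one on $e^*(3)$, for all values of the linear integral.
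\end{abstract}

\section{Introduction}

A balanced ball of mass $m$, radius $b$ and inertia tensor $\bI=\mathrm{diag}(I_1,I_2,I_3)$ rolls without slipping on a fixed sphere of radius $a$. We work in the principal axes of the ball. Let $\omega$ be its angular velocity and $\g$ the unit normal at the point of contact. The angular momentum about this point is
\[
M=\bI_\g\,\omega\,,\qquad \bI_\g=\bI+d(\bE-\g\otimes\g)\,,\qquad d=mb^2\,,
\]
where $\bE$ is the unit matrix. According to \cite{bf95}, the reduced motion is governed by the vector field $X$ on $\Sp\times\mathbb R^3$ given by
\begin{equation}\label{eqm}
\dot M=M\times\omega\,,\qquad \dot\g=\kappa\,\g\times\omega\,,\qquad \kappa=\frac a{a+b}\,.
\end{equation}
The radii carry signs which describe the type of contact, and we allow any $\kappa\neq0$. The moments $I_i$ are positive and satisfy the triangle inequalities.

The field $X$ preserves the functions $H_1=(M,\omega)$ and $H_2=(M,M)$, and the measure with density $\rg^{-1}$, where
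\[
\rg=\sqrt{1-d(\g,\bA\g)}\,,\qquad \bA=(\bI+d\bE)^{-1}.
\]
Put $\tau=\tr\bI+d$ and
\[
\bB=\tau\bE-2\bI\,,\qquad \bK=\bB-2d\bE\,,\qquad \bR=\tau\bE-2\bI_\g=\bK+2d\,\g\otimes\g\,.
\]
For $\{i,j,l\}=\{1,2,3\}$, the diagonal entries of $\bB$ and $\bK$ are
\[
b_i=I_j+I_l-I_i+d>0\,,\qquad k_i=I_j+I_l-I_i-d\,.
\]
On the unit sphere we have $\bR\g=\bB\g$ and
\begin{equation}\label{sdef}
s(\g):=\det\bR=b_1k_2k_3\,\g_1^2+b_2k_1k_3\,\g_2^2+b_3k_1k_2\,\g_3^2\,.
\end{equation}
We shall also use the functions
\[
u=(\g,\omega)\,,\qquad F=(\g,M)=(\bI\g,\omega)\,,\qquad C=(\bB\g,M)\,.
\]
The value $\kappa=1$ corresponds to rolling on a plane, and then $F$ is an integral \cite{ch03}. The value $\kappa=-1$ gives the Borisov--Mamaev--Fedorov system, for which $C$ is an integral \cite{bf95,bfm08}.

By a \emph{Hamiltonization} of $X$ on an open set we mean a Poisson bivector $P$, a function $\cH$ and a nowhere vanishing function $\rho$, all of class $C^\infty$, such that
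\begin{equation}\label{ham}
X(f)=\rho\,\{\cH,f\}\qquad\mbox{for all }f\,.
\end{equation}
No assumption is made on how $P$, $\cH$ and $\rho$ depend on $M$. A Hamiltonization is \emph{regular} at a point if $\mathrm{rank}\,P=4$ there. Some condition of this kind is needed: on $M\ne0$ the Hojman construction \cite{bbm16} solves (\ref{ham}) for all parameters, with the bivector $(2H_1)^{-1}(M,\partial_M)\wedge X$ of rank at most two.

For $\kappa=1$ a regular Hamiltonization was found in \cite{bm01}. For $\kappa=-1$ the level $C=0$ was treated in \cite{bfm08}. Tsiganov \cite{ts} then obtained a bivector $P_b$, linear in momenta, which serves for all values of $C$, with $\rho$ proportional to $(\rg s)^{-1}$. He also reduced $P_b$ to the canonical bivector on $e^*(3)$. That change of variables contains an unspecified function and has $\g_1^2+\g_2^2$ and $s$ in its denominators. The system and its Poisson geometry are discussed further in \cite{bm13,bmt14}. Since $s$ may vanish, the existence of $P_b$ does not decide whether a Hamiltonization exists on the whole phase space.

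Bolsinov, Borisov and Mamaev \cite{bbm15} gave a general method of reduction to $e^*(3)$, which for $\kappa=1$ leads to elliptic integrals. The first of their concluding questions is whether this method applies at $\kappa=-1$. We show that it does, that the reduction can be made algebraic, and that the singularity at $s=0$ cannot be removed by any other choice of bracket, Hamiltonian and multiplier. The points $(\g,0)$ will be called \emph{rest states}.

\begin{thm}
Let $\kappa\ne0$, and let $\bI$ be non-scalar.
\begin{enumerate}
\item There is a Hamiltonization near the rest state $(\g_0,0)$, regular at this point, if and only if $\kappa=1$, or $\kappa=-1$ and $s(\g_0)\neq0$.
\item The following conditions are equivalent.
\begin{enumerate}
\item There is a Hamiltonization on a neighbourhood of $\Sp\times\{0\}$ which is regular at one rest state at least.
\item Either $\kappa=1$, or $\kappa=-1$ and $\bK$ is positive or negative definite.
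\item Some diffeomorphism of $\Sp\times\mathbb R^3$ onto $\{(n,L)\in e^*(3):|n|=1\}$ makes $X$ conformally Hamiltonian with respect to the Lie--Poisson bracket.
\end{enumerate}
The diffeomorphism is given by (\ref{map1}) for $\kappa=1$ and by (\ref{map2}) for $\kappa=-1$.
\item If $\kappa\ne1$, no Hamiltonization near a rest state, regular or not, has the energy as its Hamiltonian. If $\kappa\neq\pm1$ and the $I_i$ are distinct, there is no Hamiltonization of any rank near any rest state.
\end{enumerate}
\end{thm}

Section 2 contains the constructions and Section 3 the converse statements. There we also prove that $P_b$ is unique among brackets linear in momenta which Hamiltonize $X$, and we give a form of the obstruction on each level $C=\mathrm{const}\ne0$. The theorem makes no claim about brackets which are defined only for $M\neq0$.

\section{The Poisson brackets}

Let $W\in\mathbb R^3$, and let $G(\g)$ be a smooth function without zeros, defined in $\mathbb R^3$ near an open set $U\subset\Sp$. The brackets
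\begin{equation}\label{brG}
\begin{gathered}
\{W_i,W_j\}=\varepsilon_{ijk}\bigl(GW_k+(W,\nabla G)\g_k\bigr)\,,\\
\{W_i,\g_j\}=\varepsilon_{ijk}G\g_k\,,\qquad \{\g_i,\g_j\}=0
\end{gathered}
\end{equation}
are the deformations of Turiel type used in \cite{ts} for $\kappa=1$, see also \cite{bbm15}. At $G=1$ they are the Lie--Poisson brackets on $e^*(3)$. With $\rho=1/G$ and $\xi=\nabla_W\cH$, the vector field $V=\rho\{\cH,\cdot\}$ reads
\begin{equation}\label{gch}
\dot W=(W-S\g)\times\xi+\g\times\nabla_\g\cH\,,\qquad \dot\g=\g\times\xi\,,\qquad S=(W,\nabla\ln|\rho|)\,.
\end{equation}
These are the generalized Chaplygin equations of \cite{bbm15}. They preserve $c=(\g,W)$ for every $\cH$.

The levels of $c$ are known to be magnetic cotangent bundles \cite{bbm15}, and we need their symplectic form explicitly. Let $\sigma$ be the area form of $\Sp$ and $\theta=(\g\times W,\dd\g)$.

\begin{prop}\label{p-form}
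On each level of $c$ in $U\times\mathbb R^3$ the brackets (\ref{brG}) are defined by the symplectic form
\begin{equation}\label{Om}
\Omega=\dd(\rho\theta)+c\,\bigl(\rho+(\g,\nabla\rho)\bigr)\sigma\,.
\end{equation}
In particular, they are Poisson brackets of rank four.
\end{prop}

\begin{proof}
Since $\dd\rho\wedge\theta=\bigl(\rho S-c(\g,\nabla\rho)\bigr)\sigma$, we have $\Omega=\rho\bigl(\dd\theta+(c+S)\sigma\bigr)$. On two tangent vectors $\delta_1,\delta_2$,
\[
\dd\theta(\delta_1,\delta_2)=-2c\,\sigma(\delta_1\g,\delta_2\g)+(\g\times\delta_1W,\delta_2\g)-(\g\times\delta_2W,\delta_1\g)\,.
\]
Substitution of (\ref{gch}) gives
\[
\iota_V\sigma=-(\xi,\dd\g)\,,\qquad \iota_V\dd\theta=-\dd\cH+(\g,\xi)\,\dd c+(c+S)(\xi,\dd\g)\,.
\]
Thus $\iota_V\Omega=-\rho\,\dd\cH$ on a level of $c$. The form $\Omega$ is closed there, and it is nondegenerate because $\cH$ is arbitrary.
\end{proof}

The reduction in \cite{bbm15} keeps $\g$ fixed. We also move $\g$, by the diffeomorphism of the sphere
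\begin{equation}\label{ndef}
n=\frac{\bD\g}{\rg}\,,\qquad \bD=(\bI\bA)^{1/2}\,,\qquad |\bD\g|=\rg\,.
\end{equation}
The same substitution underlies the quasi-spheroconical coordinates of \cite{bfm08}.

\begin{prop}\label{p-map}
Let $U=\Sp$. Suppose that on every level of $c$
\begin{equation}\label{norm}
\Omega=\dd\bigl(\rho\,(\g\times W_0,\dd\g)\bigr)+\lambda\,c\,\rg^{-3}\sigma\,,
\end{equation}
where $\lambda\ne0$ is a constant and $W_0\equiv W+c\,Y(\g)$ modulo $\g$ for some smooth vector function $Y$. Then (\ref{ndef}) and
\[
L=\frac1{\det\bD}\Bigl(\rho\,\rg^2\;n\times(\bD W_0\times n)+\lambda\,c\,n\Bigr)
\]
define a diffeomorphism which takes (\ref{brG}) to the Lie--Poisson brackets of $(n,L)$.
\end{prop}

\begin{proof}
The normal part $(n,L)=\lambda c/\det\bD$ determines $c$, and the tangential part of $L$ determines $W_0$ modulo $\g$. So the linear map $W\mapsto L$ is invertible for each $\g$. The matrix $\bD$ multiplies triple products by $\det\bD$. Hence the area form $\sigma_n$ of the sphere $|n|=1$ equals $\det\bD\;\rg^{-3}\sigma$, and
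\[
(n\times L,\dd n)=\frac{\rho}{\det\bD}\,(\bD\g\times\bD W_0,\bD\,\dd\g)=\rho\,(\g\times W_0,\dd\g)\,.
\]
Therefore $\Omega=\dd(n\times L,\dd n)+(n,L)\,\sigma_n$, which is the form (\ref{Om}) for $G=1$.
\end{proof}

Gradients of $\rg$ and $s$ will be computed from the expressions $\rg^2=\det\bA\,\det\bI_\g$ and $s=\det(\bK+2d\,\g\otimes\g)$, so that
\begin{equation}\label{grads}
\nabla\ln\rg=-d\,\bI_\g^{-1}\g=-d\,\rg^{-2}\bA\g\,,\qquad \nabla\ln|s|=4d\,\bR^{-1}\g\,.
\end{equation}

\subsection{Ball on a plane, $\kappa=1$}

Take $W=M$, $G=\rg$ and $\cH=H_1/2$. Then $\xi=\omega$, $\nabla_\g\cH=d\,u\,\omega$ and $S=d\,u$, so (\ref{gch}) coincides with (\ref{eqm}). This is the Hamiltonization of \cite{bm01}. Here $\rho+(\g,\nabla\rho)=\rg^{-3}$, and Proposition \ref{p-map} applies with $W_0=M$ and $\lambda=1$. We obtain the global reduction
\begin{equation}\label{map1}
n=\frac{\bD\g}{\rg}\,,\qquad L=\frac1{\det\bD}\Bigl(\rg\;n\times(\bD M\times n)+F\,n\Bigr)\,.
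\end{equation}

\subsection{Borisov--Mamaev--Fedorov system, $\kappa=-1$}

We introduce a new momentum and a quadratic integral,
\begin{equation}\label{WH}
W=\bR M=\bK M+2d\,F\g\,,\qquad H=\frac12(W,\omega)=\frac\tau2H_1-H_2\,.
\end{equation}
Then $(\g,W)=C$, and $-2H$ is the Hamiltonian of \cite{ts}.

\begin{prop}\label{p-W}
Let $\kappa=-1$, and let $P_*$ be the bivector (\ref{brG}) with $W=\bR M$ and $G=\rg s$. On the set $s\neq0$,
\begin{equation}\label{Xstar}
X=-\frac1{\rg s}\,\{H,\cdot\}_*\,.
\end{equation}
\end{prop}

\begin{proof}
We must show that $-X$ has the form (\ref{gch}). Since $\tr\bK=\tau-4d$ and $\bK\omega=\tau\omega-2M-2d\,u\g$,
\begin{align*}
\bK(M\times\omega)&=(\tr\bK)\,M\times\omega-\bK M\times\omega-M\times\bK\omega\\
&=-\bK M\times\omega-4d\,M\times\omega-2d\,u\,\g\times M\,.
\end{align*}
Moreover $\dot F=2(\g,M\times\omega)$, and
\[
M\times\omega-(\g,M\times\omega)\g=F\,\g\times\omega-u\,\g\times M\,.
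\]
Differentiating $W=\bK M+2d\,F\g$, we get
\begin{equation}\label{Wdot}
-\dot W=W\times\omega+4d\,F\,\g\times\omega-2d\,u\,\g\times M\,,\qquad -\dot\g=\g\times\omega\,.
\end{equation}

Next, $W=\bR\bI_\g\,\omega$, and the matrix $\bR\bI_\g=\tau\bI_\g-2\bI_\g^2$ is symmetric. So $\nabla_WH=\omega$. At fixed $W$ we have $\delta H=-\frac12\bigl(\omega,\delta(\bR\bI_\g)\omega\bigr)$, which gives
\[
\nabla_\g H=d(\tau u-2F)\,\omega-2d\,u\,M\,.
\]
Hence (\ref{Wdot}) takes the form of the first two equations in (\ref{gch}), with $S=d(\tau u-6F)$. Finally, for $\rho=(\rg s)^{-1}$ formulas (\ref{grads}) yield
\begin{equation}\label{Sid}
(\bR M,\nabla\ln|\rho|)=d(\bR\omega,\g)-4d\,F=d(\tau u-6F)\,,
\end{equation}
as required.
\end{proof}

This answers the question of \cite{bbm15}. By Proposition \ref{p-uniq} below, $P_b$ is a constant multiple of $P_*$, and comparison of the brackets $\{M_i,\g_j\}$ gives $P_*=-2d\,P_b$. It was observed in \cite{ts} that $P_b$ is incompatible with the canonical bivector in the variables $(\g,M)$. In the variables $(\g,W)$ it belongs to the family (\ref{brG}), which is linear in $G$, so it is compatible with the canonical bivector of these variables.

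By (\ref{sdef}), the function $s$ has no zeros on $\Sp$ exactly when $k_2k_3$, $k_1k_3$, $k_1k_2$ are nonzero and of one sign. Their product is a square, so they cannot all be negative. Thus
\begin{equation}\label{def}
s\ne0\ \mbox{ on }\Sp\quad\Longleftrightarrow\quad \bK\mbox{ is definite.}
\end{equation}

\begin{prop}\label{p-e3}
If $\bK$ is definite, then
\begin{equation}\label{map2}
n=\frac{\bD\g}{\rg}\,,\quad
L=\frac1{\det\bD}\left(\frac{\rg}{s}\;n\times\bigl(\bD\bK(M-C\,\bB^{-1}\g)\times n\bigr)+\frac{C}{\det\bB}\,n\right)
\end{equation}
is a real-analytic diffeomorphism of $\Sp\times\mathbb R^3$ which takes $P_*$ to the Lie--Poisson bivector of $e^*(3)$.
\end{prop}

\begin{proof}
Put $\rho=(\rg s)^{-1}$, $y=\bB^{-1}\g$ and $y_t=y-(\g,y)\g$. The main step is the identity
\begin{equation}\label{div}
\rho+(\g,\nabla\rho)-2d\,\mathrm{div}(\rho\,y_t)=\frac1{\rg^3\det\bB}\,,
\end{equation}
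where $\mathrm{div}$ is the divergence on $\Sp$. We have $\mathrm{div}\,y_t=\tr\bB^{-1}-3(\g,y)$ and $\g-2d\,y_t=\bR y$. So the left side of (\ref{div}) equals
\[
\rho\bigl(1-2d\,\tr\bB^{-1}+6d(\g,y)\bigr)+(\bR y,\nabla\rho)\,.
\]
The last term is given by (\ref{Sid}) at $M=y$, where $F=(\g,y)$ and $u=\rg^{-2}(y,\bA\g)$. The sum becomes
\[
\frac\rho{\rg^2}\Bigl[(1-2d\,\tr\bB^{-1})(\g,\bI\bA\g)+d\tau\,(\g,\bA\bB^{-1}\g)\Bigr]\,.
\]
Since $\tau=b_i+2I_i$ and $b_j+b_l=2(I_i+d)$, the coefficient of $\g_i^2$ in the square brackets is
\[
\frac{I_i+d-2dI_i\,(b_j^{-1}+b_l^{-1})}{I_i+d}=1-\frac{4dI_i}{b_jb_l}=\frac{k_jk_l}{b_jb_l}\,.
\]
By (\ref{sdef}) the expression in square brackets is $s/\det\bB$, which proves (\ref{div}).

We have $\dd\bigl(\rho\,(\g\times y,\dd\g)\bigr)=\mathrm{div}(\rho\,y_t)\,\sigma$. Therefore (\ref{Om}) has the form (\ref{norm}) with $\lambda=1/\det\bB$ and
\[
W_0=\bK(M-Cy)\equiv W+2d\,Cy\pmod\g\,.
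\]
It remains to apply Proposition \ref{p-map}.
\end{proof}

The inverse map is $\g=\bD^{-1}n/|\bD^{-1}n|$,
\[
M=\det\bD\,\Bigl(\det\bB\;(n,L)\,\bB^{-1}\g+\rg^{-1}\,\bB\g\times\bR(\bD^{-1}L\times\g)\Bigr)\,.
\]
Substituting it into $H$ and $H_1$ we get two commuting functions on $\{|n|=1\}\subset e^*(3)$, quadratic in $L$. After the change of time $\dd t'=-\dd t/(\rg s)$, the nonholonomic flow becomes the Hamiltonian flow of $H$, for every value of $C$.

\section{Obstructions to Hamiltonization}

Obstructions near invariant sets were considered in \cite{bbm11}. We use the sphere of rest states. Below, \emph{linear} and \emph{quadratic} functions are homogeneous polynomials in $M$ whose coefficients are smooth functions on an open subset of $\Sp$. The polarization of a quadratic function $\Phi$ is written $\Phi(\cdot,\cdot)$. A bivector is \emph{linear} if $\{\g_i,\g_j\}=0$, the brackets $\{M_i,\g_j\}$ do not depend on $M$, and the brackets $\{M_i,M_j\}$ are linear.

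Given a Hamiltonization, put $\rho_0=\rho|_{M=0}$ and
\[
\pi_{ij}=\{M_i,M_j\}\big|_{M=0}\,,\qquad \chi(\xi)=\sum_i\xi_i\{M_i,\g\}\big|_{M=0}\in T_\g\Sp\,.
\]
Note that $\dot\g=0$ exactly when $\omega\in\mathbb R\g$, that is, when $M\in\mathbb R\,\bI\g$.

\begin{prop}\label{p-lin}
Let $(P,\cH,\rho)$ be a Hamiltonization near $(\g_0,0)$. Suppose that it is regular at this point, or that the Taylor expansion of $\cH$ in $M$ has no linear term. Then over some disc $U\ni\g_0$ the following holds.
\begin{enumerate}
\item We have $\pi=0$, the map $\chi$ is onto, and $P$ has rank four at the rest states.
\item There are a linear integral $\Lambda$, nonzero on each fibre, and a quadratic integral $\Phi$ such that for all $\g\in U$
\begin{equation}\label{star}
\Phi(M,\cdot)\in\mathbb R\,\Lambda\quad\Longleftrightarrow\quad M\in\mathbb R\,\bI\g\,.
\end{equation}
\item There is a linear Poisson bivector $P_0$, with the same map $\chi$ and with the Casimir function $\Lambda$, such that $X=\rho_0\{\Phi,\cdot\}_0$.
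\end{enumerate}
\end{prop}

\begin{proof}
The field $X$ raises the degree in $M$ by one. So each Taylor term of a smooth integral is again an integral. An integral of degree zero is locally constant, because $\dot\g$ takes all tangent values.

Suppose that $P$ has rank four at $(\g_0,0)$. Then it has a local Casimir function $\mathcal C$ with $\dd\mathcal C\ne0$. This function is an integral, so it is constant on $M=0$, and its linear term $\Lambda$ is nonzero on each fibre. At the rest states $X=0$, hence $\dd\cH=h(\g)\,\dd\mathcal C$ there. Both $\Lambda$ and the linear term $h\Lambda$ of $\cH$ are integrals, so $h$ is constant. We may subtract $h\,\mathcal C$ from $\cH$.

Thus under either hypothesis we can take $\cH=\Phi+O(|M|^3)$, with $\Phi$ a quadratic integral. The terms of first order in (\ref{ham}) are
\begin{equation}\label{first}
\pi\,\nabla_M\Phi=0\,,\qquad \rho_0\,\chi(\nabla_M\Phi)=\kappa\,\g\times\omega\,.
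\end{equation}
By the second equation $\chi$ is onto and the form $\Phi$ has rank at least two. By the first, the skew-symmetric $3\times3$ matrix $\pi$ has a kernel of dimension at least two, so $\pi=0$. It follows that at a rest state the kernel of $P$ is $\ker\chi$, which is a line. So the rank is four under the second hypothesis as well, and $\mathcal C$ and $\Lambda$ exist. From $\{\mathcal C,\g\}=0$ we get $\ker\chi=\mathbb R\,\nabla_M\Lambda$. Now (\ref{star}) follows from (\ref{first}).

Pull $P$ back by $M\mapsto\epsilon M$ and multiply the result by $\epsilon$. Since $\pi=0$, these Poisson bivectors converge, with their derivatives, to a linear bivector $P_0$ as $\epsilon\to0$. Hence $P_0$ is Poisson. The lowest order terms of $P\,\dd\mathcal C=0$ and of (\ref{ham}) give the remaining assertions.
\end{proof}

We call a pair $(\Lambda,\Phi)$ as in part 2 \emph{admissible}. For $\kappa=-1$ we have
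\begin{equation}\label{gradM}
\nabla_MC=\bR\g\,,\qquad\nabla_MH=\bR\omega\,.
\end{equation}
So $(C,H)$ is admissible wherever $s\ne0$. We shall prove that for $\kappa\neq1$ there are essentially no other admissible pairs.

\begin{prop}\label{p-class}
Let $\kappa\ne0,1$, let $\bI$ be non-scalar, and let $(\Lambda,\Phi)$ be admissible over a disc $U$. Then $\kappa=-1$, the integral $\Lambda$ is a constant multiple of $C$, and $\Phi=\alpha H+\beta C^2$ with constants $\alpha\ne0$ and $\beta$. Moreover, $s\ne0$ on $U$.
\end{prop}

The assertions $\alpha\neq0$ and $s\ne0$ follow from the others. Indeed, $\alpha=0$ contradicts (\ref{star}). If $\bR\omega=0$ with $\omega\neq0$, then $\omega\notin\mathbb R\g$ because $\bR\g=\bB\g\ne0$, and by (\ref{gradM}) this again contradicts (\ref{star}).

It is enough to find $\Lambda$ and $\Phi$ near the points of a dense open subset of $U$. To see this, suppose that near each point of a dense open set a smooth function is a constant linear combination of fixed, linearly independent analytic functions. Near any point the coefficients can be computed from a finite jet of the function by Cramer's rule. So they extend to smooth functions with zero differential, and are constant.

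We treat the two types of inertia tensor separately.

\subsection{Ball with distinct moments of inertia}

Put $v=\g\times\omega$, $p=(\g,\bI\g)>0$ and $q=(\bB\g,\bI\g)>0$. For every $\kappa$,
\begin{equation}\label{FC}
\begin{aligned}
\dot F&=(1-\kappa)(\g,M\times\omega)=(\kappa-1)(M,v)\,,\\
\dot C&=(1+\kappa)(\bB\g,M\times\omega)=(\kappa+1)(\bB M,v)\,.
\end{aligned}
\end{equation}
The second line uses the equality $(\bB\g,M\times\omega)=(\bB M,v)$. It follows from
\[
(\bB\g,M\times\omega)+(\g,\bB M\times\omega)+(\g,M\times\bB\omega)=(\tr\bB)\,(\g,M\times\omega)
\]
and $\bB\omega=(\tr\bB)\,\omega-2M-2d\,u\g$.

\begin{prop}\label{p-nolin}
Let the $I_i$ be distinct, and let $\Lambda$ be a linear integral over a disc. If $\kappa=-1$, then $\Lambda$ is a constant multiple of $C$. If $\kappa\ne0,\pm1$, then $\Lambda=0$.
\end{prop}

\begin{proof}
We work on the dense set $\g_1\g_2\g_3\ne0$. At $\omega=\g$ the equation $\dot\Lambda=0$ reads $(\nabla_M\Lambda,\bI\g\times\g)=0$. Hence
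\begin{equation}\label{ab}
\Lambda=f_1(\g)F+f_2(\g)C\,,
\end{equation}
and by (\ref{FC})
\begin{equation}\label{Ldot}
\kappa\bigl(F\,\dd f_1(v)+C\,\dd f_2(v)\bigr)+(\kappa-1)f_1(M,v)+(\kappa+1)f_2(\bB M,v)=0\,.
\end{equation}

Take $M=\g\times\bB\g$. Then $F=C=0$, and both $M$ and $\omega$ are orthogonal to $\bI\g$. They are not parallel, since $(\g,M)=0$ while $(\g,\omega)=\rg^{-2}(\bA\g,\g\times\bB\g)\ne0$. So $M\times\omega$ is a nonzero multiple of $\bI\g$, and (\ref{FC}) gives
\[
(1-\kappa)f_1p+(1+\kappa)f_2q=0\,.
\]
For $\kappa=-1$ we get $f_1=0$, and then $\dd f_2=0$ by (\ref{Ldot}).

Let $\kappa\ne0,\pm1$. Then $f_1=(\kappa+1)\psi/p$ and $f_2=(\kappa-1)\psi/q$ for some function $\psi$. Suppose that $\psi\ne0$ on an open set. Replace $\omega$ by $\omega+t\g$ in (\ref{Ldot}). The coefficient of $t$ gives
\[
2\kappa(p\,\dd f_1+q\,\dd f_2)+(\kappa-1)f_1\,\dd p+(\kappa+1)f_2\,\dd q=0\,,
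\]
that is,
\[
4\kappa^2\,\frac{\dd\psi}\psi=(\kappa+1)^2\,\frac{\dd p}p+(\kappa-1)^2\,\frac{\dd q}q\,.
\]
We substitute this into (\ref{Ldot}), cancel $(1-\kappa^2)\psi$ and clear denominators:
\begin{multline}\label{poly}
Fq\bigl[(1+3\kappa)q\,\dd p(v)+(1-\kappa)p\,\dd q(v)\bigr]\\
-Cp\bigl[(1+\kappa)q\,\dd p(v)+(1-3\kappa)p\,\dd q(v)\bigr]
=4\kappa\,pq\,(qM+p\,\bB M,v)\,.
\end{multline}
This is a polynomial identity in $(\g,\omega)$ on an open subset of $\Sp\times\mathbb R^3$. It therefore holds for all complex $\g$ and $\omega$ with $(\g,\g)=1$.

The diagonal matrices $\bI$, $\bB\bI$ and $\bA^{-1}\bB$ are non-scalar. So for complex $\g$ with $\g_1\g_2\g_3\ne0$, the linear forms in $\omega$
\begin{align*}
F&=(\bI\g,\omega)\,,& C&=\bigl(\bA^{-1}\bB\g-d(\g,\bB\g)\g,\omega\bigr)\,,\\
\dd p(v)&=2(\bI\g\times\g,\omega)\,,& \dd q(v)&=2(\bB\bI\g\times\g,\omega)
\end{align*}
are all nonzero. The functions $(\g,\g)$, $p$, $q$ are independent linear forms in $\g_1^2,\g_2^2,\g_3^2$, with no zero coefficients. Hence the complex sphere contains a point with $p=0$, $q\,\g_1\g_2\g_3\ne0$, and a point with $q=0$, $p\,\g_1\g_2\g_3\neq0$. At the first point (\ref{poly}) gives $1+3\kappa=0$, and at the second it gives $1-3\kappa=0$. This contradiction shows that $\psi=0$.
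\end{proof}

\begin{proof}[Proof of Proposition \ref{p-class} for distinct $I_i$]
By Proposition \ref{p-nolin} we have $\kappa=-1$, and we may take $\Lambda=C$. At $M=\bI\g$ the value of $C$ is $q>0$. So $(\dot\g,C)$ are linear coordinates on the fibres. By (\ref{star}) and (\ref{gradM}), neither $\Phi$ nor $H$ has mixed terms in these coordinates:
\[
\Phi=\Phi_0(\dot\g)+C^2\Phi_2(\g)\,,\qquad H=H_0(\dot\g)+\frac{C^2}{2q}\,.
\]
The binary form $H_0$ is nondegenerate where $s\ne0$. This set is dense, since at most one $k_i$ vanishes.

In local coordinates $z$ on the sphere the equations of motion are
\[
\ddot z=\Gamma(\dot z,\dot z)+C\,Z\dot z+C^2N\,,\qquad\dot C=0\,,
\]
where $\Gamma$, $Z$, $N$ depend on $z$, and $Z$ is an analytic field of endomorphisms of $T\Sp$. We claim that $Z\not\equiv0$. Linearize (\ref{eqm}) at $\g=\omega=e_3$ with $C$ fixed, putting $\g=e_3+\xi$ and $\omega=\g+\zeta$ with $\xi,\zeta\perp e_3$. To first order $M=\bI\g+\bA^{-1}\zeta$, and
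\[
\dot\xi=\zeta\times e_3\,,\qquad \bA^{-1}\dot\zeta=e_3\times\bigl(\bK\zeta+(I_3\bE-\bI)\xi\bigr)\,.
\]
So $Z(e_3)=0$ would require $k_1=k_2=0$, which is impossible. Thus $Z\ne0$ on a dense open set.

The terms linear in $C$ in $\dot\Phi=0$ and $\dot H=0$ say that the $2\times2$ matrices $\Phi_0Z$ and $H_0Z$ are skew-symmetric. Where $s\ne0$ and $Z\ne0$, the second matrix is nonzero, hence invertible. So $Z$ is invertible and $\Phi_0=\alpha(\g)H_0$. The terms free of $C$ now give $\dd\alpha(\dot\g)H_0=0$, so $\alpha$ is locally constant. Finally $\Phi-\alpha H=\beta(\g)C^2$ is an integral, so $\beta$ is locally constant.
\end{proof}

\subsection{Dynamically symmetric ball}

Let $I_1=I_2$ and $\Delta=I_3-I_1\neq0$. This case is integrable for every $\kappa$, with two linear integrals \cite{bm02,dgj}. We first write these integrals in a convenient form. Put
\[
x=\g_3\,,\qquad J_i=I_i+d\,,\qquad \nu=1-\kappa^{-1}\notin\{0,1\}\,,\qquad r=\sqrt{I_1J_3+d\Delta x^2}>0\,.
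\]
From $M=J_1\omega+\Delta\omega_3e_3-d\,u\g$ we get
\begin{gather*}
F=I_1u+\Delta x\omega_3\,,\qquad r^2\omega_3=I_1M_3+d\,xF\,,\\
\dot F=\nu\Delta\,\omega_3\dot x\,,\qquad \dot M_3=(\nu-1)\,d\,u\,\dot x\,.
\end{gather*}
It follows that the time derivative of $r\omega_3$ is $\nu d\,F\dot x/r$. Let $\epsilon=\sqrt{d\Delta}$, and define $\eta(x)$ by
\[
\epsilon x=\sqrt{I_1J_3}\,\sinh\eta\,,\qquad r=\sqrt{I_1J_3}\,\cosh\eta\,,\qquad \eta(0)=0\,.
\]
For $\Delta<0$ both $\epsilon$ and $\eta$ are imaginary. Since $\dot\eta=\epsilon\dot x/r$, the functions
\[
c_\pm=e^{\mp\nu\eta}\,(d\,F\pm\epsilon\,r\omega_3)
\]
are integrals. We regard $c=(c_+,c_-)$ as a vector in a fixed real plane; for $\Delta<0$ its coordinates are complex conjugate. Let $c^*(x)\ne0$ be the value of $c$ at $\omega=\g$. Using $k_1=I_3-d$, we find
\begin{equation}\label{cstar}
F=\frac{e^{\nu\eta}c_++e^{-\nu\eta}c_-}{2d}\,,\qquad
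c^*_\pm=\frac{I_1}2\Bigl(J_3\,e^{\pm(2-\nu)\eta}-k_1e^{\mp\nu\eta}\Bigr)\,.
\end{equation}
The four exponents $\pm\nu$, $\pm(2-\nu)$ are distinct unless $\nu=2$, that is, unless $\kappa=-1$.

\begin{proof}[Proof of Proposition \ref{p-class} for $I_1=I_2$]
We work over a small disc on which $0<|x|<1$, with coordinates $x$ and the azimuth $\varphi$. The equation $c=0$ means that $\omega$ is parallel to $\g\times e_3$. So $(\dot x,c)$ are linear coordinates on the fibres. In these coordinates
\[
\dot\varphi=\kappa\,\frac{ux-\omega_3}{1-x^2}=:\ell(x;c)\,,\qquad H_1=\mu(x)\dot x^2+Q_1(x;c)\,,\qquad \mu=\frac{J_1}{\kappa^2(1-x^2)}\,.
\]
Here $\ell$ is a linear form in $c$ with kernel $\mathbb R\,c^*$, and $Q_1$ is a quadratic form in $c$ with $Q_1(c^*,c)=F$. Conservation of $H_1$ gives $2\mu\ddot x=-\mu'\dot x^2-\partial_xQ_1$.

\emph{The linear integral.} Formula (\ref{ab}) remains valid, since $\bI\g\times\g\ne0$. Hence $\Lambda$ does not involve $\dot x$. Then $\dot\Lambda=\dot x\,\partial_x\Lambda+\ell\,\partial_\varphi\Lambda=0$ shows that $\Lambda$ is a linear form in $c$ with constant coefficients. Fix a vector $c^0\ne0$ in its kernel.

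\emph{The quadratic integral.} Write $\Phi=\alpha H_1+\dot x\,\ell_1+Q$, where $\alpha$ is a function of $\g$, and $\ell_1$, $Q$ are a linear and a quadratic form in $c$ with coefficients depending on $\g$. By (\ref{star}) we have $\ell_1(c^*)=0$, so that $\ell_1=h(\g)\,\ell$, and
\begin{equation}\label{orth}
\alpha\,Q_1(c^*,c^0)+Q(c^*,c^0)=0\,.
\end{equation}
The coefficients of $\dot x^3,\dot x^2,\dot x,1$ in $\dot\Phi=0$ give
\begin{equation}\label{four}
\begin{gathered}
\alpha_x=0\,,\qquad \Bigl(\mu\alpha_\varphi-\frac{\mu'h}{2\mu}+h_x\Bigr)\ell+h\,\ell_x=0\,,\\
h_\varphi\ell^2+Q_x=0\,,\qquad \alpha_\varphi Q_1+Q_\varphi=\frac h{2\mu}\,\partial_xQ_1\,.
\end{gathered}
\end{equation}

Suppose that $h\ne0$ on an open set. By the second equation $\ker\ell$ does not depend on $x$, so $c_+^*$ and $c_-^*$ are linearly dependent functions. By (\ref{cstar}) this forces $\nu=2$ and $k_1=0$, and then $c^*$ is constant. Evaluate the last equation of (\ref{four}) on the pair $(c^*,c^0)$. Its left side is the $\varphi$-derivative of (\ref{orth}). Hence
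\[
Q_1(c^*,c^0)=\frac{e^{2\eta}c^0_++e^{-2\eta}c^0_-}{2d}
\]
is independent of $x$, which is false.

So $h=0$, and by (\ref{four}) both $\alpha$ and $Q$ are constant. Also $\alpha\neq0$, since otherwise the line $c=0$ would lie in the kernel of $\Phi$, contrary to (\ref{star}).

\emph{Comparison of exponents.} Write $Q(c,c^0)=z_+c_++z_-c_-$. Equation (\ref{orth}) becomes
\[
\frac\alpha{2d}\bigl(c^0_+e^{\nu\eta}+c^0_-e^{-\nu\eta}\bigr)+z_+c_+^*+z_-c_-^*=0\,.
\]
If $\nu\ne2$, the exponents $\pm(2-\nu)$ give $z_\pm=0$, and then $c^0=0$, a contradiction. Thus $\kappa=-1$, and
\[
z_++z_-=0\,,\qquad \alpha\,c^0_\pm=d\,I_1k_1z_\mp\,.
\]
Consequently $k_1\ne0$ and $c_+^0=-c_-^0$. So $\Lambda$ is determined up to a constant factor. The form $Q(\cdot,c^0)$ is a fixed form multiplied by $\alpha$. So $\Phi$ is determined up to a constant factor and the addition of a constant multiple of $\Lambda^2$.

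Since $s(e_3)=b_3k_1^2\ne0$, the set $s\ne0$ is dense. On this set $(C,H)$ is another admissible pair. The uniqueness just proved gives the required form of $\Lambda$ and $\Phi$.
\end{proof}

\subsection{Uniqueness of the bracket and proof of the theorem}

For the bivector $P_*$ of Proposition \ref{p-W} the map $\chi$ is
\[
\chi_*(\xi)=\rg s\,\g\times\bR^{-1}\xi=\rg\,\bR(\bB\g\times\xi)\,.
\]
It is continuous on the whole sphere and is onto where $s\ne0$.

\begin{prop}\label{p-uniq}
Let $\kappa=-1$, and let $\bI$ be non-scalar. In the situation of Proposition \ref{p-lin}, the bivector $P_0$ is a nonzero constant multiple of $P_*$, and $\rho_0\,\rg s$ is a nonzero constant on $U$.
\end{prop}

\begin{proof}
By Proposition \ref{p-class}, $s\ne0$ on $U$, the function $C$ is a Casimir function of $P_0$, and
\[
X=\rho_0\,\alpha\{H,\cdot\}_0=\rho_*\{H,\cdot\}_*\,,\qquad\rho_*=-(\rg s)^{-1}\,.
\]
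The vector $\nabla_MH=\bR\omega$ takes all values. Hence $\alpha\chi=f\chi_*$, where $f(\g)=\rho_*/\rho_0$.

Let $\Omega_0$ and $\Omega_*$ be the symplectic forms of $\alpha P_0$ and $P_*$ on the levels of $C$. By the Liouville theorem $X$ preserves the volume forms $\rho_0^{-1}\Omega_0^2\wedge\dd C$ and $\rho_*^{-1}\Omega_*^2\wedge\dd C$. Since $\{\g_i,\g_j\}=0$, the Pfaffian of each bivector on a level is, up to sign, the determinant of its mixed $2\times2$ block. Therefore $\Omega_0^2=f^{-2}\Omega_*^2$, and the ratio of the two volume forms is $f^{-1}$. So $f$ is an integral of degree zero, hence a constant.

The bivector $\alpha P_0-fP_*$ has only the components $\{M_i,M_j\}$. They form a skew-symmetric $3\times3$ matrix which annihilates both vectors (\ref{gradM}). These vectors are independent for generic $M$, so the matrix is zero.
\end{proof}

\begin{proof}[Proof of the theorem]
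In part 1, existence was shown in Section 2, and necessity follows from Propositions \ref{p-lin} and \ref{p-class}.

In part 2, condition (b) implies (c) by (\ref{map1}) and Propositions \ref{p-W} and \ref{p-e3}. Clearly (c) implies (a). Assume (a). By part 1 we have $\kappa=\pm1$, and only $\kappa=-1$ needs attention. The points $\g$ such that $P$ has rank four at $(\g,0)$ form a nonempty open set. Let $O$ be one of its components. By Propositions \ref{p-lin} and \ref{p-uniq}, on $O$ we have
\[
\pi=0\,,\qquad\chi=\lambda_1\chi_*\,,\qquad\rho_0\,\rg s=\lambda_2\,,
\]
with nonzero constants $\lambda_1,\lambda_2$. By continuity these relations hold on the closure of $O$. So on the closure $s\ne0$, the map $\chi$ is onto, and $P$ has rank four. Hence $O$ is closed, $O=\Sp$, and $\bK$ is definite by (\ref{def}).

For part 3, suppose that $\kappa\neq1$ and $\cH=H_1/2$. Then Proposition \ref{p-lin} applies, with $\Phi=H_1/2$. Since $H_1(\bI\g,\cdot)=F$, condition (\ref{star}) and Proposition \ref{p-class} show that $F$ is proportional to $C$ on each fibre. So $\bB\g$ is parallel to $\g$ on an open set, which is impossible for non-scalar $\bI$. Finally, if the $I_i$ are distinct and $\kappa\ne\pm1$, then by Proposition \ref{p-nolin} no Hamiltonian has a linear term. Proposition \ref{p-lin} again applies, and it contradicts Proposition \ref{p-class}.
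\end{proof}

For Hamiltonizations of the classical type, the obstruction can also be seen on a single level of $C$, which contains no rest states.

\begin{prop}
Let $\kappa=-1$, let $\bI$ be non-scalar, and suppose that $\bK$ is not definite. Fix $c\neq0$. No change of time $\dd t'=\rho(\g)\,\dd t$, with $\rho$ smooth and positive, turns the motion on the level $C=c$ into the motion of a particle on $\Sp$ with a smooth nondegenerate metric, magnetic field and potential.
\end{prop}

\begin{proof}
The energy of such a particle would be an integral on $C=c$ of the form $\Phi_0(\dot\g)+\Phi_2(\g)$, with $\Phi_0$ a nondegenerate quadratic form. By the homogeneity of (\ref{eqm}), the function $\Phi=\Phi_0(\dot\g)+c^{-2}C^2\Phi_2(\g)$ would be an integral on the whole phase space. The pair $(C,\Phi)$ is admissible over every disc. By Proposition \ref{p-class} the function $s$ has no zeros, which contradicts (\ref{def}).
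\end{proof}

The remaining case $\bI=I_0\bE$ has a regular Hamiltonization for every $\kappa\neq0$. Here $F$ and the vector $W=M+d(\kappa I_0)^{-1}F\g$ are constant, and $\dot\g=\kappa(I_0+d)^{-1}\g\times W$. If $\kappa I_0+d\ne0$, this is the flow of a multiple of $(W,W)$ on $e^*(3)$. If $\kappa I_0+d=0$, then $W$ is the tangential part of $M$, and we get the geodesic flow on $T^*\Sp$ with $F$ as a Casimir function.

Both alternatives for $\kappa=-1$ occur for real bodies. In this case the ball is hollow and encloses a fixed sphere of half its radius. Take a thin homogeneous shell of mass $m_0$ and attach a point mass $m_1/2>0$ at each of its poles. Then
\[
k_1=k_2=-\Bigl(m_1+\frac{m_0}3\Bigr)b^2\,,\qquad k_3=\Bigl(m_1-\frac{m_0}3\Bigr)b^2\,.
\]
For $m_1<m_0/3$ the system is globally trajectory equivalent to a Hamiltonian system on $e^*(3)$. For $m_1>m_0/3$, and for all nearby inertia tensors, it is still integrable and has an analytic invariant measure, but it has no regular Hamiltonization on its phase space.

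\end{document}
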